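\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\nhs}{\dot{N}}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal connectivity of independence complexes]
  {Optimal connectivity of independence complexes of claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the independence complex of a claw-free graph with $n$
vertices and maximal degree at most $d$ is
$\lfloor (n-1)/b-1\rfloor$--connected, where $b=\lfloor 4(d+1)/3\rfloor$.
This is optimal for all $n,d\geq 2$. For graphs without an induced
$K_{1,k}$, $k\geq 3$, the same holds with
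$b=2d+1-\lfloor d/k\rfloor-\lceil d/k\rceil$. The result improves the
bounds of Engstr\"om and of Aharoni, Alon and Berger, and the recent bound
of Liu and Ning for real homology. One ingredient is a homotopy version of
the Aharoni--Berger--Meshulam theorem on vector domination. As an
application, $b$ is exactly the block size that forces an independent
transversal in these graphs.
\end{abstract}

\maketitle

\section{Introduction}

Engstr\"om \cite{E} showed that the independence complex of a claw-free
graph with $n$ vertices and maximal degree $d$ is
$\lfloor (2n-1)/(3d+2)-1\rfloor$--connected. In this paper we find the best
possible bound for all $n,d\geq2$, and we do so for every forbidden induced
star $K_{1,k}$, $k\geq3$. The answer, Theorem~\ref{thm:main}, is
$\lfloor (n-1)/b-1\rfloor$, where
\begin{equation}\label{eq:b}
  b=b(d,k)=2d+1-\lfloor d/k\rfloor-\lceil d/k\rceil .
\end{equation}
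For claw-free graphs $b(d,3)=\lfloor 4(d+1)/3\rfloor$, so the optimal
asymptotic constant is $3/4$ in place of $2/3$. Liu and Ning \cite{LN}
recently reached that constant for homology with real coefficients.
Section~\ref{sec:main} compares the bounds in detail.

Section~\ref{sec:eig} bounds the connectivity of any independence complex
by the Laplacian eigenvalues of certain subgraphs, and
Section~\ref{sec:wide} estimates these eigenvalues. We begin with notation
and standard facts.

\subsection{Graphs}
Graphs are finite and simple. We write $N(v)$ or $N_G(v)$ for the set of
neighbors of $v$, and $\nhs(v)=N(v)\cup\{v\}$. The subgraph induced on $U$
is $G[U]$. Deleting a vertex set $U$ gives $G\sm U$, and deleting an edge
$e$ gives $G-e$. A graph is \emph{$K_{1,k}$-free} if no neighborhood $N(v)$
contains $k$ independent vertices, and \emph{claw-free} if this holds for
$k=3$. The largest eigenvalue of the Laplacian matrix of $G$ is
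\[
  \lambda(G)=\max_{\|x\|=1}\sum_{uv\in E(G)}(x_u-x_v)^2 ,
\]
and $\lambda(G)=0$ if there are no edges. For a real number $s$ put
$s^+=\max(s,0)$ and $s^-=\max(-s,0)$. Inequalities between vectors are
coordinatewise, and $\one$ is the all-ones vector.

\begin{lemma}[Motzkin and Straus \cite{MS}]\label{lem:MS}
If every independent set of a graph $F$ has at most $r$ vertices, then for
all $y\geq0$
\[
  \Bigl(\sum_{w\in V(F)}y_w\Bigr)^2\leq
  r\Bigl(\sum_{w\in V(F)}y_w^2+2\sum_{uw\in E(F)}y_uy_w\Bigr).
\]
\end{lemma}

\subsection{Topological tools}
Connectivity is always meant in the homotopical sense. Thus for $t\geq0$ a
space is $t$--connected if it is nonempty, path connected, and has trivial
homotopy groups $\pi_1,\dots,\pi_t$. Being $(-1)$--connected means being
nonempty, and for $t\leq-2$ there is no condition. The suspension of a
$t$--connected complex is $(t+1)$--connected. We also need the following
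consequence of the van Kampen, Mayer--Vietoris and Hurewicz theorems.

\begin{lemma}[{\cite[Lemma 10.3]{B}}]\label{lem:glue}
Let $\Delta_1$ and $\Delta_2$ be simplicial complexes.
\begin{itemize}
\item[(a)] If $\Delta_1$ and $\Delta_2$ are $t$--connected and
$\Delta_1\cap\Delta_2$ is $(t-1)$--connected, then $\Delta_1\cup\Delta_2$
is $t$--connected.
\item[(b)] If $\Delta_1\cup\Delta_2$ and $\Delta_1\cap\Delta_2$ are
$t$--connected, then so are $\Delta_1$ and $\Delta_2$.
\end{itemize}
\end{lemma}

\section{Independence complexes and eigenvalues}\label{sec:eig}

\subsection{Independence complexes}
\begin{definition}
The faces of the \emph{independence complex} $\ind(G)$ are the independent
sets of $G$. We let $\eta(G)$ be the supremum of the integers $t$ for which
$\ind(G)$ is $(t-2)$--connected.
\end{definition}

The graph without vertices has $\eta=0$. If $G$ has an isolated vertex,
then $\ind(G)$ is a cone and $\eta(G)=\infty$. The next two inequalities
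are known. The second is due to Meshulam \cite{M2}; see \cite{AB} for its
homotopical form. We recall the proofs.

\begin{lemma}\label{lem:del}
For every vertex $v$ and every edge $e=uv$ of $G$,
\begin{itemize}
\item[(a)] $\eta(G)\geq\min\{\eta(G\sm\{v\}),\ \eta(G\sm\nhs(v))+1\}$,
\item[(b)] $\eta(G)\geq\min\{\eta(G-e),\ \eta(G\sm(N(u)\cup N(v)))+1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $\ind(G)$ is the union of $\ind(G\sm\{v\})$ and the cone
$\ind(G\sm N(v))$, which intersect in $\ind(G\sm\nhs(v))$. So (a) follows
from Lemma~\ref{lem:glue}(a).

Let $\Delta=\ind(G\sm(N(u)\cup N(v)))$. Then $\ind(G-e)$ is the union of
$\ind(G)$ and the join $e*\Delta$. These intersect in the suspension of
$\Delta$, so (b) follows from Lemma~\ref{lem:glue}(b).
\end{proof}

\subsection{Higher connectivity}
Aharoni, Berger and Meshulam \cite{ABM} proved the next theorem and its
corollary with $\eta$ replaced by its analogue for real homology. These
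bounds are sometimes quoted for both kinds of connectivity, see
\cite[Section 2]{ABJ}. However, the proof in \cite{ABM} rests on Hodge
theory and does not control torsion or the fundamental group. We use a
different argument. As in the proof of Carath\'eodory's theorem, we move
along a kernel vector until a coordinate vanishes.

\begin{theorem}\label{thm:vector}
Let $M$ be a symmetric positive semidefinite matrix indexed by $V(G)$, with
nonnegative entries and with $M_{uv}\geq1$ for all $uv\in E(G)$. If
$\beta\geq0$ and $M\beta\leq\one$, then
\[
  \eta(G)\geq\sum_{v\in V(G)}\beta_v .
\]
\end{theorem}

\begin{proof}
We use induction on the number of vertices. The statement is clear if $G$
has no vertices or has an isolated vertex, so assume neither holds.

Decrease one diagonal entry of $M$ as far as possible while keeping the
matrix positive semidefinite. The resulting matrix is singular. Its
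diagonal is still nonnegative and $M\beta$ has not increased, so the
hypotheses still hold. We may therefore assume that $My=0$ for some
$y\neq0$, and after a change of sign that $\sum_v y_v\geq0$.

The vector $y$ has a negative coordinate. Otherwise, take $w$ with $y_w>0$
and a neighbor $u$ of $w$; then $(My)_u\geq y_w>0$, a contradiction. Hence
there is a largest $s\geq0$ with $\beta'=\beta+sy\geq0$, and $\beta'_v=0$
for some vertex $v$. We have $M\beta'=M\beta\leq\one$, and
$\sigma=\sum_u\beta'_u$ is at least $\sum_u\beta_u$. Since $\beta'_v=0$,
\[
  \sum_{u\in\nhs(v)}\beta'_u=\sum_{u\in N(v)}\beta'_u\leq(M\beta')_v\leq1 .
\]
The restrictions of $M$ and $\beta'$ to any induced subgraph satisfy the
hypotheses, because all entries are nonnegative. By induction
$\eta(G\sm\{v\})\geq\sigma$ and $\eta(G\sm\nhs(v))\geq\sigma-1$. Now
Lemma~\ref{lem:del}(a) gives $\eta(G)\geq\sigma$.
\end{proof}

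By linear programming duality, the theorem says that $\eta(G)$ is at least
the vector domination number $\Gamma(G)$ of \cite{ABM}.

\begin{corollary}\label{cor:lap}
If $G$ has $n$ vertices, $b>0$ and $\lambda(G)\leq b$, then
$\eta(G)\geq n/b$.
\end{corollary}

\begin{proof}
Let $L$ be the Laplacian matrix. Then $M=bI-L$ is positive semidefinite,
agrees with the adjacency matrix off the diagonal, and has row sums $b$.
Take $\beta=\one/b$.
\end{proof}

The corollary alone cannot give the optimal bound. For example, the square
of a long cycle is claw-free with $d=4$ and has $\lambda$ close to $25/4$,
while $b(4,3)=6$. We therefore discard some edges before computing
eigenvalues.

\begin{definition}
A graph $H$ is \emph{$b$-wide} if $|N_H(u)\cup N_H(v)|>b$ for every edge
$uv$ of $H$.
\end{definition}

\begin{theorem}\label{thm:wide}
Let $G$ have $n$ vertices and let $b>0$. If $\lambda(H)\leq b$ for every
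$b$-wide subgraph $H$ of $G$, induced or not, then $\eta(G)\geq n/b$.
\end{theorem}

\begin{proof}
The hypothesis is inherited by all subgraphs, and we use induction on the
number of edges. If $G$ is $b$-wide, apply Corollary~\ref{cor:lap}.
Otherwise some edge $e=uv$ has $|N(u)\cup N(v)|\leq b$. By induction
$\eta(G-e)\geq n/b$ and $\eta(G\sm(N(u)\cup N(v)))\geq(n-b)/b$, and
Lemma~\ref{lem:del}(b) applies.
\end{proof}

\section{Wide subgraphs of $K_{1,k}$-free graphs}\label{sec:wide}

Throughout this section $k\geq3$ and $d\geq1$ are fixed, and
\[
  m=\lfloor d/k\rfloor,\qquad c=m+\lceil d/k\rceil,\qquad b=2d+1-c .
\]
If $k$ divides $d$, then $c=2m$ and $d=km$. Otherwise $c=2m+1$ and
$d\geq km+1$. In both cases
\begin{equation}\label{eq:c}
  c\leq2m+1\qquad\text{and}\qquad d-c\geq(k-2)m .
\end{equation}
Let $G$ be a $K_{1,k}$-free graph of maximal degree at most $d$, and let $H$
be a $b$-wide subgraph. Our aim is to show that $\lambda(H)\leq b$. We may
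assume that $H$ has an edge. After removing the isolated vertices of $H$
and replacing $G$ by $G[V(H)]$, we may also assume that $V(H)=V(G)$ and
that $H$ has no isolated vertices. Neighborhoods without a subscript are
taken in $G$.

\subsection{Local structure}
For a vertex $v$ and an edge $uv$ of $H$ put
\[
  h_v=d+1-|N_H(v)|,\qquad t_{uv}=|N_H(u)\cap N_H(v)| .
\]
Note that
\begin{equation}\label{eq:h}
  1\leq|\nhs(v)\sm N_H(v)|\leq h_v .
\end{equation}

\begin{lemma}\label{lem:local}
The following hold.
\begin{itemize}
\item[(a)] If $uv\in E(H)$, then $h_u+h_v+t_{uv}\leq c$ and
$|\nhs(u)\cap\nhs(v)|\leq c$.
\item[(b)] $h_v\leq m$ for every vertex $v$.
\item[(c)] Every clique of $G$ has at most $c$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $N_H(u)\cup N_H(v)$ has $2d+2-h_u-h_v-t_{uv}$ elements, and
this number is at least $b+1=2d+2-c$. The set is contained in
$\nhs(u)\cup\nhs(v)$, so $|\nhs(u)\cap\nhs(v)|\leq2(d+1)-(2d+2-c)=c$.

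(b) For $w\in N_H(v)$, (a) and \eqref{eq:h} give
$|\nhs(w)\cap N_H(v)|\leq h_w+t_{vw}\leq c-h_v$. A maximal independent set
of $G[N_H(v)]$ has at most $k-1$ vertices $w$, and their sets $\nhs(w)$
cover $N_H(v)$. Thus $d+1-h_v\leq(k-1)(c-h_v)$. With \eqref{eq:c} we get
\[
  (k-2)h_v\leq(k-2)c-(d-c)-1<(k-2)(m+1).
\]

(c) Let $v$ be a vertex of a clique $K$. If $K$ contains some
$w\in N_H(v)$, then $K\subseteq\nhs(v)\cap\nhs(w)$ and (a) applies.
Otherwise $|K|\leq h_v\leq m\leq c$ by \eqref{eq:h} and (b).
\end{proof}

\subsection{Claw-free graphs}
For $k=3$ the pair $(d,c)$ is $(3m,2m)$, $(3m+1,2m+1)$ or $(3m+2,2m+1)$.
In each case
\begin{equation}\label{eq:k3}
  d\leq2c\leq b .
\end{equation}
The proof below is a maximum principle. It uses claw-freeness through the
observation in \cite{E} that $N(v)\sm\nhs(u)$ is a clique whenever $uv$ is
an edge.

\begin{lemma}\label{lem:claw}
If $k=3$, then $\lambda(H)\leq2c\leq b$.
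\end{lemma}

\begin{proof}
Call an edge $uv$ of $G$ \emph{thin} if $|\nhs(u)\cap\nhs(v)|\leq c$, and
\emph{thick} otherwise. By Lemma~\ref{lem:local}(a) all edges of $H$ are
thin. Let $x$ be a unit vector that maximizes
\[
  Q(x)=\sum_{uv\text{ thin}}(x_u-x_v)^2+
  \sum_{uv\text{ thick}}\bigl((x_u^+-x_v^+)^2+(x_u^--x_v^-)^2\bigr),
\]
and put $\lambda=Q(x)$. Then $\lambda\geq\lambda(H)$. Assume for a
contradiction that $\lambda>2c$.

For a vertex $v$ with $x_v\neq0$ and $q\in\nhs(v)$ define
\[
  \delta(v,q)=
  \begin{cases}
    |x_v| & \text{if $vq$ is a thick edge and $x_vx_q<0$,}\\
    \operatorname{sign}(x_v)(x_v-x_q) & \text{otherwise.}
  \end{cases}
\]
By homogeneity, the function $y\mapsto Q(y)-\lambda\|y\|^2$ is nonpositive,
and it vanishes at $x$. Its partial derivative in the coordinate $v$ exists
at $x$ when $x_v\neq0$, and must then be zero. This says that
\begin{equation}\label{eq:eigen}
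  \sum_{q\in\nhs(v)}\delta(v,q)=\lambda|x_v| .
\end{equation}
We always have $\delta(v,q)\leq\operatorname{sign}(x_v)(x_v-x_q)$. Hence
\begin{equation}\label{eq:pair}
  \delta(v,q)+\delta(w,q)\leq|x_v|+|x_w|
  \quad\text{if $x_vx_w<0$ and $q\in\nhs(v)\cap\nhs(w)$.}
\end{equation}
Call an ordered pair $(v,u)$ \emph{active} if $uv$ is a thin edge and
$x_ux_v<0$. By the definition of $\delta$,
\begin{equation}\label{eq:active}
  \text{if $\delta(v,w)>|x_v|$, then $(v,w)$ is active and
  $\delta(v,w)=|x_v|+|x_w|$.}
\end{equation}
For an active pair put
\[
  \Psi(v,u)=\frac{\lambda}{2}|x_v|
  -\sum_{q\in\nhs(u)\cap\nhs(v)}\delta(v,q)^+ .
\]
There are finitely many active pairs, so the next two steps give the
contradiction.

\textbf{Step 1.} \emph{Some active pair has $\Psi>0$.}
Choose $v$ with $|x_v|$ maximal, and then $u\in\nhs(v)$ with $\delta(v,u)$
maximal. We have $\delta(v,v)=0$ and $|N(v)|\leq2c<\lambda$ by
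\eqref{eq:k3}, so \eqref{eq:eigen} gives $\delta(v,u)>|x_v|$. By
\eqref{eq:active} the pairs $(v,u)$ and $(u,v)$ are active, and
$\delta(v,u)$ equals $\ell=|x_v|+|x_u|$.

Let $q\in\nhs(u)\cap\nhs(v)$. The choices of $v$ and $u$ give
$0\leq\delta(v,q)\leq\ell$, so \eqref{eq:pair} implies
$\delta(v,q)^++\delta(u,q)^+\leq\ell$. There are at most $c$ such $q$, and
therefore
\[
  \Psi(v,u)+\Psi(u,v)\geq(\lambda/2-c)\ell>0 .
\]

\textbf{Step 2.} \emph{If $(v,u)$ is active and $\Psi(v,u)>0$, then some
active pair has a larger value of $\Psi$.}
Split $\nhs(v)$ into $Z=\nhs(u)\cap\nhs(v)$ and $Y=N(v)\sm\nhs(u)$. Two
nonadjacent vertices of $Y$ would form a claw with $u$ and $v$. So $Y$ is a
clique, and $|Y|\leq c$ by Lemma~\ref{lem:local}(c). By \eqref{eq:eigen},
\begin{equation}\label{eq:Y}
  \sum_{q\in Y}\delta(v,q)
  =\frac{\lambda}{2}|x_v|+\Psi(v,u)+\sum_{q\in Z}\delta(v,q)^->c|x_v| .
\end{equation}
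Thus $Y$ is nonempty, and a vertex $w\in Y$ with $\delta(v,w)$ maximal has
$\delta(v,w)>|x_v|$. By \eqref{eq:active} the pair $(w,v)$ is active, and
$\delta(v,w)$ equals $\ell=|x_v|+|x_w|$.

The set $W=\nhs(v)\cap\nhs(w)$ has at most $c$ elements. It contains the
clique $Y$, and $W\sm Y\subseteq Z$. For $q\in Y$ we have
$\delta(v,q)\leq\ell$ by the choice of $w$. So \eqref{eq:pair} gives
\[
  \delta(w,q)^+\leq
  \begin{cases}
    \ell-\delta(v,q) & \text{for $q\in Y$,}\\
    \ell+\delta(v,q)^- & \text{for $q\in W\sm Y$.}
  \end{cases}
\]
Summing over $W$ and using the equality in \eqref{eq:Y}, we get
\[
  \sum_{q\in W}\delta(w,q)^+\leq c\ell-\frac{\lambda}{2}|x_v|-\Psi(v,u).
\]
Hence $\Psi(w,v)\geq\Psi(v,u)+(\lambda/2-c)\ell>\Psi(v,u)$.
\end{proof}

\subsection{Larger stars}
For $k\geq4$ we split the vertices by sign and apply a weighted Tur\'an
type inequality in each neighborhood, as Liu and Ning \cite{LN} do. The
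exact bound comes from truncating the weights, and from the fact that edges
of $H$ lie in few triangles. We isolate the necessary calculation first.

\begin{lemma}\label{lem:calc}
Let $g,h$ be integers with $1\leq g,h\leq m$, and let $a,a'\geq0$ satisfy
$a+a'\leq2m+1-g-h$. Then
\[
  S=\frac{3(g+a)}{2m+g}-\frac{a(2m+h)}{4m^2-g^2}
   +\frac{3(h+a')}{2m+h}-\frac{a'(2m+g)}{4m^2-h^2}\leq2 .
\]
\end{lemma}

\begin{proof}
As $S$ is affine in $(a,a')$, it suffices to check the three corners of the
triangle in which $(a,a')$ lies. At $(0,0)$ use $3g\leq2m+g$ and
$3h\leq2m+h$. By symmetry only the corner $a=2m+1-g-h$, $a'=0$ remains.
There
\[
  S=\frac{(2m+1-h)(4m-h)-g(4m+3-4h)}{4m^2-g^2}+\frac{3h}{2m+h},
\]
which can be rewritten as
\[
  2-S=\frac{4m-h}{4m^2-g^2}\,F(g),\qquad
  F(g)=\frac{g(4m+3-4h)}{4m-h}-1-\frac{g^2-h^2}{2m+h}.
\]
The function $F$ is concave, so it is enough to check $g=1$ and $g=m$. We
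have
\begin{align*}
  F(1)&=(h-1)\Bigl(\frac{h+1}{2m+h}-\frac{3}{4m-h}\Bigr),\\
  F(m)&=(m-h)\Bigl(\frac{4m-1}{4m-h}-\frac{m+h}{2m+h}\Bigr).
\end{align*}
The first value is zero if $h=1$. If $h\geq2$ it is nonnegative, since
$h+1\geq3$ and $2m+h\leq4m-h$. The second value is nonnegative, since the
first fraction is at least $1$ and the other is less than $1$.
\end{proof}

\begin{lemma}\label{lem:star}
If $k\geq4$, then $\lambda(H)\leq b$.
\end{lemma}

\begin{proof}
Put $r=k-1\geq3$ and $\gamma_v=(2m+h_v)/3$. By Lemma~\ref{lem:local}(b) we
have $0<\gamma_v\leq m$, and with \eqref{eq:c}
\begin{equation}\label{eq:budget}
  r\gamma_v=rm-\frac r3(m-h_v)\leq(k-2)m+h_v\leq d-c+h_v=b-|N_H(v)| .
\end{equation}
Let $x$ be any real vector on $V(H)$, and put $z_v=|x_v|$. Divide the
vertices into two sides, according to whether $x_v\geq0$ or $x_v<0$. Let
$C$ be the set of edges of $H$ between the sides, and let $D=E(H)\sm C$.
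Then
\[
  \sum_{uv\in E(H)}(x_u-x_v)^2=\sum_v|N_H(v)|z_v^2
  +2\sum_{vw\in C}z_vz_w-2\sum_{uw\in D}z_uz_w .
\]
By \eqref{eq:budget} it suffices to prove
\begin{equation}\label{eq:goal}
  2\sum_{vw\in C}z_vz_w\leq\sum_vr\gamma_vz_v^2+2\sum_{uw\in D}z_uz_w .
\end{equation}

\textbf{Step 1.} \emph{The weights.}
Let $O_v=\{w\mid vw\in C\}$. For $w\in O_v$ put
\[
  y_{vw}=\min\Bigl\{z_w,\frac{\gamma_v}{\gamma_w}z_v\Bigr\},\qquad
  a_{vw}=|N_H(w)\cap O_v| .
\]
Then $y_{vw}=(\gamma_v/\gamma_w)y_{wv}$ and $a_{vw}+a_{wv}=t_{vw}$. At least
one of $y_{vw}=z_w$ and $y_{wv}=z_v$ holds, so
$(z_w-y_{vw})(z_v-y_{wv})=0$. Summing over $C$ gives
\begin{equation}\label{eq:split}
  2\sum_{vw\in C}z_vz_w
  =\sum_v2z_v\sum_{w\in O_v}y_{vw}-2\sum_{vw\in C}y_{vw}y_{wv}.
\end{equation}

\textbf{Step 2.} \emph{One neighborhood.}
Fix $v$ and abbreviate $y_w=y_{vw}$. Independent sets of $G[O_v]$ have at
most $r$ vertices, so Lemma~\ref{lem:MS} gives
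\begin{align*}
  2z_v\sum_{w\in O_v}y_w
  &\leq r\gamma_vz_v^2+\frac1{r\gamma_v}\Bigl(\sum_{w\in O_v}y_w\Bigr)^2\\
  &\leq r\gamma_vz_v^2+\frac1{\gamma_v}\Bigl(\sum_{w\in O_v}y_w^2
     +2\sum_{uw\in E(G[O_v])}y_uy_w\Bigr).
\end{align*}
For the edges $uw$ outside $H$ use $2y_uy_w\leq y_u^2+y_w^2$. By
\eqref{eq:h} each $w$ is in at most $h_w-1$ such edges. Together with the
squares they therefore contribute at most $\sum_wh_wy_w^2/\gamma_v$.

Now let $uw$ be an edge of $H[O_v]$. By Lemma~\ref{lem:local}(a) we have
$1\leq t_{uw}\leq2m-\max\{h_u,h_w\}$. The numbers
\[
  \varepsilon_w=\frac1{\gamma_v}-\frac1{2m-h_w}
\]
are nonnegative, because $\gamma_v\leq m\leq2m-h_w$. Also
$1/\gamma_v\leq1/t_{uw}+\min\{\varepsilon_u,\varepsilon_w\}$. Since
$y_u\leq z_u$ and $y_w\leq z_w$, it follows that
\[
  \frac{2y_uy_w}{\gamma_v}\leq\frac{2z_uz_w}{t_{uw}}
  +\varepsilon_uy_u^2+\varepsilon_wy_w^2 .
\]
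Each $w$ is in $a_{vw}$ edges of $H[O_v]$. Altogether
\begin{equation}\label{eq:one}
  2z_v\sum_{w\in O_v}y_{vw}\leq r\gamma_vz_v^2
  +\sum_{uw\in E(H[O_v])}\frac{2z_uz_w}{t_{uw}}
  +\sum_{w\in O_v}A_{vw}y_{vw}^2,
\end{equation}
where
\[
  A_{vw}=\frac{h_w+a_{vw}}{\gamma_v}-\frac{a_{vw}}{2m-h_w}.
\]

\textbf{Step 3.} \emph{Summation.}
Every edge of $H[O_v]$ belongs to $D$, and a given edge $uw\in D$ lies in
$H[O_v]$ for at most $t_{uw}$ vertices $v$. Insert \eqref{eq:one} into
\eqref{eq:split} and use $y_{vw}^2=(\gamma_v/\gamma_w)y_{vw}y_{wv}$. This
shows that the left side of \eqref{eq:goal} exceeds the right side by at
most
\[
  \sum_{vw\in C}y_{vw}y_{wv}
  \Bigl(\frac{\gamma_v}{\gamma_w}A_{vw}
  +\frac{\gamma_w}{\gamma_v}A_{wv}-2\Bigr).
\]
The bracket is $S-2$ in the notation of Lemma~\ref{lem:calc}, with
$g=h_w$, $h=h_v$, $a=a_{vw}$ and $a'=a_{wv}$. The hypotheses of that lemma
hold by Lemma~\ref{lem:local} and \eqref{eq:c}. So every term is
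nonpositive, and \eqref{eq:goal} follows.
\end{proof}

\section{Optimal higher connectivity}\label{sec:main}

Let $G$ be $K_{1,k}$-free with $n$ vertices and maximal degree $d$. For
$k=3$, Engstr\"om's theorem \cite{E} reads $\eta(G)\geq2n/(3d+2)$. Aharoni,
Alon and Berger \cite{AAB} extended it to
\[
  \eta(G)\geq\frac{(k-1)n}{(2k-3)d+k-1}.
\]
Liu and Ning \cite{LN} proved that $\lambda(G)\leq(2-2/k)(d+1)$. Using
\cite{ABM}, they deduced that the analogue of $\eta(G)$ for real homology
is at least $n/((2-2/k)(d+1))$.

To compare this with \eqref{eq:b}, write $d+1=km+j$ with $1\leq j\leq k$.
Then
\begin{align*}
  b(d,k)&=2(k-1)m+\max\{j,2j-2\},\\
  (2-2/k)(d+1)&=2(k-1)m+2j-2j/k .
\end{align*}
The two numbers agree if $k$ divides $d+1$, and otherwise $b(d,k)$ is
strictly smaller. So Theorem~\ref{thm:main} below extends the bound of Liu
and Ning to homotopy groups and to homology with all coefficients. When $k$
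does not divide $d+1$, it is stronger even for real homology.

The extremal graphs are built from the following one. If $k$ divides $d+1$,
it is $K_{k-1,k-1}$ with each vertex blown up to a clique. Such blow-ups
were used in \cite{AAB,LN} as examples with large Laplacian eigenvalue.

\begin{lemma}\label{lem:J}
For $k\geq3$ and $d\geq1$ there is a $K_{1,k}$-free graph $J$ with $b(d,k)$
vertices and maximal degree at most $d$, whose vertex set splits into
nonempty sets $A$ and $B$ with all edges between them present.
\end{lemma}

\begin{proof}
Let $m=\lfloor d/k\rfloor$ and $m'=\lceil d/k\rceil$. Take $|A|=d+1-m'$ and
$|B|=d-m$, so that $|A|+|B|=b(d,k)$ and $|A|\geq|B|\geq1$. We have
$|A|\leq(k-1)(m+1)$ and $|B|\leq(k-1)m'$. Divide $A$ into at most $k-1$
cliques with at most $m+1$ vertices each, divide $B$ into at most $k-1$
cliques with at most $m'$ vertices each, and add all edges between $A$ and
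$B$. The degrees are at most $m+|B|=d$ in $A$, and at most $m'-1+|A|=d$ in
$B$. No independent set has $k$ vertices, so $J$ is $K_{1,k}$-free.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq3$, $d\geq1$ and $b=2d+1-\lfloor d/k\rfloor-\lceil d/k\rceil$. If
$G$ is a $K_{1,k}$-free graph with $n$ vertices and maximal degree at most
$d$, then $\ind(G)$ is
\[
  \left\lfloor\frac{n-1}{b}-1\right\rfloor\text{--connected.}
\]
For all $n,d\geq2$ this is optimal: for some such $G$, the reduced homology
of $\ind(G)$ in dimension $\lfloor(n-1)/b\rfloor$ is nonzero over every
field.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:claw} and~\ref{lem:star}, every $b$-wide subgraph $H$ of
$G$ has $\lambda(H)\leq b$. Theorem~\ref{thm:wide} gives
$\eta(G)\geq\lceil n/b\rceil=\lfloor(n-1)/b\rfloor+1$, which is the first
claim.

Now let $n,d\geq2$ and $p=\lceil n/b\rceil$. Since $b\geq d+1\geq3$, we have
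$2p\leq n\leq bp$. Write $n=n_1+\dots+n_p$ with $2\leq n_i\leq b$. Let $J_i$
be an induced subgraph of $J$ with $n_i$ vertices that meets both $A$ and
$B$. Then $\ind(J_i)$ is disconnected. The disjoint union $G$ of the graphs
$J_i$ is $K_{1,k}$-free and has maximal degree at most $d$, and $\ind(G)$
is the join of the complexes $\ind(J_i)$. By the K\"unneth formula for
joins, its reduced homology in dimension $p-1$ is nonzero over every field.
\end{proof}

\begin{corollary}
If $G$ is claw-free with $n$ vertices and maximal degree at most $d\geq1$,
then
\[
  \eta(G)\geq\left\lceil\frac{n}{\lfloor4(d+1)/3\rfloor}\right\rceil ,
\]
and equality is attained for all $n,d\geq2$.
\end{corollary}

\section{Independent transversals}

Suppose that the vertices of $G$ are partitioned into blocks
$V_1,\dots,V_p$. An \emph{independent transversal} is an independent set
with one vertex in each block. In graphs of maximal degree $d$, blocks of
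size $2d$ force an independent transversal by a theorem of Haxell \cite{H},
and Szab\'o and Tardos \cite{ST} showed that $2d-1$ is not enough. The
question for $K_{1,k}$-free graphs was studied in \cite{AAB}, and Liu and
Ning \cite{LN} showed that size $\lceil(2-2/k)(d+1)\rceil$ suffices.

We use the topological Hall theorem \cite{AH,M1}: an independent
transversal exists if $\eta(G[\bigcup_{i\in I}V_i])\geq|I|$ for every
nonempty $I\subseteq\{1,\dots,p\}$. The examples below come from the method
of Haxell and Wdowinski \cite{HW}, who used it to disprove a conjecture
from \cite{AAB} on $K_{1,k}$-free graphs. Our contribution is that the size
$b(d,k)$ suffices.

\begin{theorem}
Let $k\geq3$, $d\geq1$ and $b=b(d,k)$. If the vertices of a $K_{1,k}$-free
graph of maximal degree at most $d$ are partitioned into blocks of size at
least $b$, then there is an independent transversal. This is false with
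$b-1$ in place of $b$.
\end{theorem}

\begin{proof}
A union of $|I|$ blocks has at least $b|I|$ vertices, so the first claim
follows from Theorem~\ref{thm:main} and the topological Hall theorem.

For the second claim, consider two disjoint partitioned graphs, neither of
which has an independent transversal. Remove one block $X$ from the second
partition, and distribute its vertices among the blocks of the first. The
union still has no independent transversal. Indeed, one that avoids $X$
would contain an independent transversal of the first graph, and one that
meets $X$ would contain an independent transversal of the second.

The graph $J$ of Lemma~\ref{lem:J}, with blocks $A$ and $B$, has no
independent transversal. Assume $|A|\geq|B|$. Start with $J$, and repeatedly
add a new copy of $J$, distributing its block $B$ among the old blocks.
Call $\sum_i(b-1-|V_i|)^+$ the deficiency. Each new block $A$ adds $|B|-1$
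to it. As long as the deficiency exceeds $|B|$, we can distribute $B$ so
that the total drops by one. Once it is at most $|B|$, one further step
brings all old blocks to size at least $b-1$. Only the last block $A$ can
then be too small.

Finally, take two copies of this partitioned graph and merge their last
blocks. The merged block has $2|A|\geq b$ vertices, and there is still no
independent transversal. The graph is a disjoint union of copies of $J$, so
it is $K_{1,k}$-free and has maximal degree at most $d$.
\end{proof}

\end{document}
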